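\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theo}{THEOREM}[section]
\newtheorem{Prop}[Theo]{PROPOSITION}
\newtheorem{Lem}[Theo]{LEMMA}
\newtheorem{Cor}[Theo]{COROLLARY}
\newtheorem{Rem}[Theo]{REMARK}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}

\title[Effective $4$-forms]{On symplectic normal forms of effective $4$-forms and stability conditions on $E^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

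\begin{document}

\begin{abstract}
Let $E$ be a complex elliptic curve without complex multiplication. A conjecture of Kontsevich identifies the space of Bridgeland stability conditions on $E^n$ with the universal cover of an open set of effective $n$-forms on $\R^{2n}$. It was known for $n\le3$. We prove it for $n=4$. The imaginary parts of these forms are brought to a symplectic normal form, each normal form is realized by a stability condition through reduction modulo a prime, and a maximum principle then produces all the remaining forms.
\end{abstract}

\maketitle

A basic problem in the theory of Bridgeland stability conditions \cite{Br1} is to describe all of them on a given variety: which linear forms on the numerical Grothendieck group are central charges? The answer amounts to knowing the sharp inequalities satisfied by the Chern characters of semistable objects.

The powers $E^n$ of a complex elliptic curve without complex multiplication are a natural test case. Here central charges are effective $n$-forms on a symplectic space of dimension $2n$, that is, Monge-Amp\`ere operators with constant coefficients. Kontsevich conjectured that the central charges of stability conditions are the forms which vanish on no Lagrangian subspace and have the right orientation. The set $\cU^+$ of such forms was studied by Haiden \cite{H}.

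For $n=1,2$ the conjecture follows from the work of Bridgeland \cite{Br1,Br2}. For $n=3$, Haiden and Sung \cite{HS} identified a component of the stability manifold with the universal cover of $\cU^+$, and they left $n\geq4$ open. In arbitrary dimension, stability conditions on $E^n$ were constructed by Y.~Liu \cite{Liu}. Li, Macr\`i, Perry, Stellari and Zhao \cite{LMPSZ} proved that they are determined, up to shift, by their central charges, and asked which central charges occur.

Dimension $3$ is special. By the classification of Lychagin, Roubtsov and Chekalov \cite{LRC}, completed by Banos \cite{Ba}, the special Lagrangian $3$-form has an open orbit under the conformal symplectic group. Effective $4$-forms make up a space of dimension $42$, while $Sp(8,\R)$ has dimension $36$, so no orbit is open. We nevertheless follow the method of \cite{Ba} and reduce the question to a normal form. The single special Lagrangian orbit is replaced by a convex family whose extreme points are all equivalent.

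Our main result, Theorem \ref{main}, is Kontsevich's conjecture for $n=4$, for every $E$ without complex multiplication and for the whole stability manifold, of complex dimension $42$. It implies that the class of a semistable object is a positive combination of Lagrangian planes of the same phase. The conjecture remains open for $n\geq5$.

The text is arranged as follows.

The first section sets up the dictionary between effective forms and central charges, and states the results that we quote.

The second section is linear algebra. It ends with the normal form, Theorem \ref{normal}.

The third section treats the symmetries of the set of central charges. It builds on the symplectic action of \cite{HS} and on C.~Li's idea \cite{Li} of varying the real part of a central charge while the imaginary part stays fixed.

In the fourth section we realize the normal forms. They come from divisor classes which do not exist on $E^4$ but appear after reduction modulo a prime.

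The last section shows, in every dimension, that it is enough to realize the imaginary parts, and concludes the proof.

\section{Formulation of the problem}

\subsection{Effective forms.}

Let $V=\R^{2n}$, with coordinates $(x,y)$ and symplectic form $\Omega=\sum dx_j\wedge dy_j$. Put $G=Sp(V)$ and let $\mathfrak g$ be its Lie algebra. An $n$-form $Z$ is \emph{effective} if $Z\wedge\Omega=0$. Effective forms are dual to the span $\Pi\subset\Lambda^nV$ of the Lagrangian $n$-vectors. We write $Z\circ g$ and $Z\circ\xi$ for the actions of $g\in G$ and $\xi\in\mathfrak g$.

Put $z=y-ix$ and
$$Z_0=dz_1\wedge\dots\wedge dz_n=\alpha_0+i\beta_0.$$
Let $\rho_t=\exp(tI)\in G$ be the rotation $z\mapsto e^{it}z$. It multiplies forms of type $(n-k,k)$ by $e^{i(n-2k)t}$.

For a complex symmetric matrix $A$, the subspace $\{\bar z=Az\}$ of $V\otimes\C$ is Lagrangian, and on it $Z=p_Z(A)Z_0$ for a number $p_Z(A)$. The map $Z\mapsto p_Z$ identifies complex effective forms with linear combinations of minors of $A$. Type $(n-k,k)$ corresponds to degree $k$, and $p_{\bar Z_0}=\det A$. The unit real Lagrangian $n$-vectors are the $L=\bar u\R^n$ with $u\in U(n)$, and
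\begin{equation}\label{unit}
Z(L)=\det\bar u\cdot p_Z(uu^T).
\end{equation}
On the $n$-vector $\Gamma_U$ of the graph $y=Ux$, normalized by $dx_1\wedge\dots\wedge dx_n=1$, we get the Monge-Amp\`ere operator of $Z$:
\begin{equation}\label{graph}
Z(\Gamma_U)=\det(U-i)\,p_Z(A),\qquad A=(U+i)(U-i)^{-1}.
\end{equation}

Let $\cU$ be the set of complex effective forms which vanish on no real Lagrangian subspace. It has two components, exchanged by conjugation \cite{H}. Let $\cU^+$ be the component of $Z_0$. It is invariant under $G$ and under $GL^+_2(\R)$, acting on the values. Let $\mathcal D$ be the set of complex symmetric matrices of operator norm $<1$. By Takagi's theorem, each element of $\overline{\mathcal D}$ is of the form $u\diag(r_1,\dots,r_n)u^T$ with $u\in U(n)$ and $1\geq r_1\geq\dots\geq r_n\geq0$. The following description is essentially in \cite{H}.

\begin{Lem}\label{disc}
A form $Z$ lies in $\cU^+$ if and only if $p_Z$ has no zero on $\overline{\mathcal D}$. The set $\cU^+$ deformation retracts onto $\C^*Z_0$. For $Z\in\cU^+$, the loop $Z(\rho_tL)$, $0\le t\le2\pi$, has winding number $n$.
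\end{Lem}

\begin{proof}
The forms with no zero on $\overline{\mathcal D}$ make up an open subset of $\cU$, which $p(A)\mapsto p(rA)$, $0\le r\le1$, retracts onto $\C^*Z_0$. For such a form, the maximum principle on the polydiscs $u\diag(w)u^T$ shows that $|p_Z|$ attains its minimum on $\overline{\mathcal D}$ at a unitary matrix. So this subset is also closed in $\cU$, and it equals $\cU^+$. The winding number is constant on $\cU^+$ and equals $n$ for $Z_0$.
\end{proof}

\subsection{Stability conditions.}

Let $X$ be a smooth projective variety and $v\colon K_0(X)\to\Lambda$ a homomorphism to a lattice. A \emph{stability condition} with respect to $v$ is a pair $\sigma=(Z,\cP)$ as in \cite{Br1}, with $Z\in\Hom(\Lambda,\C)$, satisfying the support property: $\|v(F)\|\le C|Z(F)|$ for all semistable $F$. We denote by $\Stab_v(X)$ the manifold of these, and by $\cV_v$ its open image in $\Hom(\Lambda,\C)$. We use the following standard facts.
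\begin{enumerate}
\item[(S1)] Let $q$ be a quadratic form on $\Lambda_\R$, non-negative on the classes of $\sigma$-semistable objects. A path $Z_t$ starting at $Z$, with $q$ negative definite on every $\ker Z_t$, lifts to $\Stab_v(X)$ (\cite[Prop.~A.5]{BMS}, \cite{Bay}).
\item[(S2)] Stability of an object is an open condition on $\sigma$. The existence of a semistable object of a given class is a closed condition. Both follow from the local finiteness of walls (\cite[\S9]{Br2}, \cite[\S3]{BM}).
\item[(S3)] The mass $m(F)=\sum|Z(F_j)|$, summed over the Harder-Narasimhan (HN) factors of $F$, is subadditive in exact triangles \cite{Ik}.
\end{enumerate}

On $X=E^n$, let $D_j$ be the fibre over $0$ of the $j$-th projection. Let $v_n\colon K_0(X)\to(\Z^2)^{\otimes n}$ record the numbers $\int\ch(F)\prod_{j\in S}D_j$, for $S\subset\{1,\dots,n\}$.

\begin{Theo}[known results]\label{known}
Let $E$ be an elliptic curve over an algebraically closed field, let $X=E^n$, and let $v$ factor through numerical equivalence.
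\begin{enumerate}
\item \cite{FLZ}, \cite[Thm.~1.1]{LMPSZ}. For $\sigma\in\Stab_v(X)$, skyscraper sheaves are stable of the same phase, and $\sigma$ is determined by this phase and by $Z$.
\item \cite{Liu}, \cite[\S4]{LMPSZ}, \cite[\S4.1]{LLL}. The form $\int e^{-i\sum D_j}\ch$ lies in $\cV_{v_n}$.
\item \cite{P}, \cite[Thm.~10.1]{BMS}. Let $f\colon X\to X$ be an isogeny of degree prime to the characteristic, and let $(Z,\cP)$ be invariant under translations. Then $Z\circ f^*$ and the categories $\{F: f^*F\in\cP(\phi)\}$ form a stability condition with respect to $v\circ f^*$.
\end{enumerate}
\end{Theo}

By (1), $\Stab_v(X)\to\cV_v$ is a covering whose group is that of even shifts. So we may speak of $Z$-semistable objects. Every $\sigma$ is invariant under translations and under $\Pic^0(X)$, so the hypothesis on $\sigma$ in (3) always holds. Finally, the semistable objects depend only on $Z$ and not on $v$, because $\sigma$ is also a stability condition for the lattice $Z(K_0(X))$.

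Now let $E$ be complex, without complex multiplication. We drop the index $v$ when $\Lambda$ is the full numerical Grothendieck group. Divisor classes on $E^n$ are symmetric matrices $U$, with $\int e^U=\det U$. The classes $e^U$ span $\Lambda_\R$, and $e^U\mapsto\Gamma_U$ extends to an isomorphism $\Lambda_\R\cong\Pi$ (see \cite[Part 1]{HS}). Under this isomorphism:
\begin{itemize}
\item the class of a point is Lagrangian, and $\int e^{-i\sum D_j}\ch=Z_0$;
\item autoequivalences realize all of $Sp(2n,\Z)$, up to sign;
\item an isogeny $f$ acts by $e^U\mapsto e^{f^TUf}$, which is a multiple of an element of $G$.
\end{itemize}
Kontsevich's conjecture asserts that $\Stab(E^n)$, or at least one of its components, is the universal cover of $\cU^+$.

\section{Symplectic normal form of effective $4$-forms in dimension $8$}

Denote by $\mathcal R$ the set of imaginary parts of elements of $\cU^+$.

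\subsection{Removing the component of type $(n-1,1)$.}

We minimize the norm of the $(n,0)$-component over all compatible complex structures, as in the attractor mechanism \cite{Mo}.

\begin{Prop}\label{attractor}
Let $n\geq3$ and $\beta\in\mathcal R$. There are $g\in G$ and $c>0$ such that $c\,\beta\circ g=\beta_0+\eta$, where $\eta$ has no component of type $(n,0)$, $(n-1,1)$, $(1,n-1)$ or $(0,n)$.
\end{Prop}

\begin{proof}
Write $\beta=\im Z$ with $Z\in\cU^+$. For $A\in\mathcal D$ put
$$\psi(A)=|p_\beta(A)|\det(1-A^*A)^{-1/2}.$$
This is the modulus of $\beta$ on a unit $n$-vector of $\{\bar z=Az\}$, for the $G$-invariant Hermitian form defined by $\Omega$ on $V\otimes\C$. Hence $\psi$ is compatible with the transitive action of $G$ on $\mathcal D$. We show that it is positive and proper.

Fix $u\in U(n)$. Let $h(w)$ be the value of $p_{\bar Z}/p_Z$ at $u\diag(w)u^T$. It is holomorphic on the closed polydisc and $|h|=1$ on the torus, so $|h|\le1$.

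We claim that $|h(w',0)|<1$ for all $w'=(w_1,\dots,w_{n-1})$ in the closed polydisc. Otherwise $|h(w',0)|=1$ for some $w'$ on the torus, and then $h(w',\cdot)$ is constant. The points $(w',w_n)$ with $|w_n|=1$ correspond to Lagrangian subspaces $L'\oplus\ell$, where $L'$ is fixed and $\ell$ runs over the lines of a symplectic plane. On these, the recursive formula of \cite{Ba} reduces to
$$Z(L'\wedge\ell)=Z_1(L')\,a(\ell)+Z_2(L')\,b(\ell),$$
where $a,b$ are coordinates on the plane. If $\bar Z/Z$ is constant, this real-linear function of $\ell$ takes its values in a real line. It therefore has a zero, contrary to $Z\in\cU$.

By compactness, $|h(w',0)|\le1-c_1$ with $c_1>0$ independent of $u$ and $w'$. The Schwarz-Pick lemma gives $1-|h(r)|\geq c_1(1-r_n)/2$. Since $|p_\beta|=|p_Z||1-h|/2$ and $|p_Z|$ is bounded below, we obtain for $A=u\diag(r)u^T$
$$\psi(A)\geq\frac{c_2(1-r_n)}{(1-r_1)^{1/2}(1-r_n)^{(n-1)/2}}\geq\frac{c_2}{(1-r_1)^{1/2}},\qquad c_2>0.$$

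Thus $\psi$ has a positive minimum, which we move to $A=0$. Then $p_\beta(0)\ne0$ and the linear part of $p_\beta$ vanishes. As $\beta$ is real, its component of type $(1,n-1)$ vanishes too. A rotation $\rho_t$ and a positive factor turn the components of type $(n,0)$ and $(0,n)$ into $\beta_0$.
\end{proof}

For $n=3$ this gives $\eta=0$, so $\mathcal R$ consists of the special Lagrangian forms, family $3$ in the table of \cite{Ba}. For $n=4$, the form $\eta$ is real of type $(2,2)$.

\subsection{Forms of type $(2,2)$.}

Let $n=4$. Let $W$ be the real $6$-dimensional space of matrices $J=J_++iJ_-$, where $J_+$ and $J_-$ are real skew matrices, respectively self-dual and anti-self-dual. Put $|J|^2=\frac14\tr(JJ^*)$. The action $J\mapsto u^TJu$ defines the double cover $SU(4)\to SO(W)$.

For $J\in W$ and $A$ symmetric, $\det(1+sJA)$ is even in $s$, as one sees by transposing. Hence
\begin{equation}\label{char}
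\det(1+sJA)=1-\tfrac12s^2\tr(JAJA)+s^4\det J\det A.
\end{equation}
In particular $-\frac14\tr(JAJA)$ is a combination of $2\times2$ minors of $A$. It defines an effective form $\eta_J$ of type $(2,2)$.

\begin{Lem}\label{22}
Every real effective form $\eta$ of type $(2,2)$ can be written as $\sum_{j=1}^6\mu_j\eta_{J_j}$, where $(J_j)$ is an orthonormal basis of $W$, the $\mu_j$ are real, and $\sum|\mu_j|=\eta(L)$ for some unit Lagrangian $L$.
\end{Lem}

\begin{proof}
For $u\in SU(4)$ and $L=\bar u\R^4$, formula \eqref{unit} gives
$$\eta_J(L)=-\tfrac14\tr\big((u^TJu)^2\big)=|(u^TJu)_+|^2-|(u^TJu)_-|^2=\langle J,R_uJ\rangle.$$
Here $R_u$ runs over all orthogonal involutions of $W$ with a $3$-dimensional fixed space. Every unit Lagrangian is a rotation $\rho_tL$ of such an $L$, and $\rho_t$ fixes forms of type $(2,2)$. So $\eta_J$ is real.

Extend $J\otimes J\mapsto\eta_J$ to a linear map $S\mapsto\eta_S$ on symmetric operators of $W$. Then $\eta_S(L)=\tr(SR_u)$. Let $\lambda_1\geq\dots\geq\lambda_6$ be the eigenvalues of $S$, with orthonormal eigenvectors $J_j$. For the involution which fixes $J_1,J_2,J_3$ we get
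$$\eta_S(L)=\lambda_1+\lambda_2+\lambda_3-\lambda_4-\lambda_5-\lambda_6=\sum|\lambda_j-\lambda_3|.$$
So the kernel of $S\mapsto\eta_S$ consists exactly of the scalars, and the image has dimension $20$. This is the dimension of the space of real effective $(2,2)$-forms. Thus $\eta=\eta_S$ for some $S$, and we take $\mu_j=\lambda_j-\lambda_3$.
\end{proof}

\begin{Theo}\label{normal}
For $n=4$, every $\beta\in\mathcal R$ is $G$-equivalent to a positive multiple of
$$\beta_0+\sum_{j=1}^6\mu_j\eta_{J_j},\qquad\sum_{j=1}^6|\mu_j|<1,$$
where $(J_j)$ is an orthonormal basis of $W$.
\end{Theo}

\begin{proof}
By Proposition \ref{attractor} we may assume $\beta=\beta_0+\eta$ with $\eta$ of type $(2,2)$. For a unit Lagrangian $L$, we have $\beta(\rho_tL)=\sin(4t+t_0)+\eta(L)$. This function takes both signs, since the winding number in Lemma \ref{disc} is not zero. Hence $|\eta(L)|<1$, and Lemma \ref{22} applies.
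\end{proof}

\section{Central charges and their symmetries}

\subsection{Deformations.}

Let $X$ and $v$ be as in Theorem \ref{known}, and let $Z\in\cV_v$. Define $K_Z\subset\Lambda_\C$ as the closed convex hull of the vectors $v(F)/Z(F)$, for $F$ semistable. It is compact. Fix a Hermitian norm on $\Lambda_\C$ and put $C(Z)=\max_{K_Z}\|x\|$.

Let $S_Z\subset K_Z$ be the compact set of limits of sequences $v(F_j)/|Z(F_j)|$, where the $F_j$ are semistable with phases tending to $0$. Its points are real, and $Z=1$ on it.

\begin{Lem}\label{ball}
The open ball of radius $1/C(Z)$ around $Z$ lies in $\cV_v$. The set $K_Z$ depends continuously on $Z$ in the Hausdorff metric.
\end{Lem}

\begin{proof}
For the first statement apply (S1) to $q=|Z|^2-C(Z)^{-2}\|\cdot\|^2$.

For the second, let $Z'$ be close to $Z$, so that the slicings are at a small distance $\varepsilon$. Let $F$ be $Z'$-semistable, with HN factors $F_j$ for $Z$. Then
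$$v(F)/Z(F)=\sum c_j\,v(F_j)/Z(F_j),\qquad\sum c_j=1,\quad|\arg c_j|\le2\pi\varepsilon.$$
So $v(F)/Z(F)$, and hence $v(F)/Z'(F)$, is uniformly close to $K_Z$. In particular $C(Z')$ stays bounded, and the same argument applies with $Z$ and $Z'$ exchanged.
\end{proof}

The next lemma is close to results of \cite{Li}.

\begin{Lem}\label{real}
Let $Z=\alpha+i\beta\in\cV_v$. Let $\alpha'$ be a real linear form on $\Lambda$, and let $\Sigma$ be the segment from $Z$ to $\alpha'+i\beta$.
\begin{enumerate}
\item If $\alpha'>0$ on $S_Z$, then $\Sigma\subset\cV_v$.
\item If $\Sigma\subset\cV_{v'}$ for some numerical $v'$, possibly different from $v$, then $\cP(0)$ is constant along a lift of $\Sigma$, and $\alpha'\geq0$ on $S_Z$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Consider the compact closure of the set of vectors $v(F)/|Z(F)|$, for $F$ semistable. Its points with $\beta=0$ lie in $\pm S_Z$, where $\alpha\alpha'>0$. Hence
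$$q=\alpha\alpha'+\lambda\beta^2-c\|\cdot\|^2$$
is non-negative on this set for $\lambda$ large and $c>0$ small. On the kernel of any point of $\Sigma$ we have $\beta=0$ and $\alpha\alpha'\le0$. So (S1) applies.

(2) Let $\cP,\cP'$ be two slicings on the lift, at distance less than $1/8$. Let $F\in\cP(0)$, and form the triangle $F'\to F\to F''$ with $F'\in\cP'(0,\frac18)$ and $F''\in\cP'(-\frac18,0]$. Since $F'$ is an extension of $F$ by $F''[-1]$, it lies in $\cP(-\frac18,0]$. Thus $\beta(F')\le0$, which forces $F'=0$. Now $\beta(F)=0$ gives $F\in\cP'(0)$. So $\cP(0)$ is locally constant, hence constant.

Next let $F_j$ be $Z$-semistable of phases $\phi_j\to0$, and put $\beta_j=\beta-\tan(\pi\phi_j)\alpha$. Since $\cV_{v'}$ is open, it contains the segment from $\alpha+i\beta_j$ to $\alpha'+i\beta_j$ for large $j$. The first endpoint is $GL_2^+(\R)$-equivalent to $Z$, and there $F_j$ is semistable of phase $0$. By what we just proved, $\alpha'(F_j)>0$. Pass to the limit.
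\end{proof}

\subsection{The action of the symplectic group.}

For the rational points of $G$, the action below is that of \cite{HS}.

\begin{Prop}\label{action}
Assume one of the following:
\begin{enumerate}
\item[(a)] $E$ is complex without complex multiplication, $\Lambda$ is the full numerical Grothendieck group, and $g\in G$;
\item[(b)] $E$ is defined over any algebraically closed field, $v=v_n$, and $g\in SL_2(\R)^n$.
\end{enumerate}
Then for every $Z\in\cV_v$ we have $Z\circ g\in\cV_v$ and $K_{Z\circ g}=g^{-1}K_Z$.
\end{Prop}

\begin{proof}
The linear automorphisms $g$ of $\Lambda_\R$ with this property form a semigroup, which contains the non-zero scalars. Autoequivalences show that it contains $Sp(2n,\Z)$ in case (a) and $SL_2(\Z)^n$ in case (b).

Let $f$ be multiplication on one factor by an integer $m\geq2$ prime to the characteristic, and apply Theorem \ref{known}(3). If $F$ is semistable for $Z\circ f^*$, then $f^*F$ is semistable for $Z$. Conversely, let $F$ be $Z$-semistable. Then $f^*f_*F$ is a sum of translates of $F$, so $f_*F$ is semistable for $Z\circ f^*$, and $v(f^*f_*F)=\deg f\cdot v(F)$. Hence the semigroup contains $f^*$, and with it the element $\diag(m^{-1},m)$ of the corresponding factor $SL_2(\R)$. It contains the inverse too, which is a conjugate under $SL_2(\Z)$.

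These elements generate a dense subgroup. Indeed, the subgroup contains the transvections along the coordinate axes with parameter in $\Z[1/m]$, together with their integral conjugates. Finally, let $g_j\to g$ with $g_j$ in this subgroup. The numbers $C(Z\circ g_j)$ are bounded, so Lemma \ref{ball} gives both statements for $g$.
\end{proof}

From now on $X=E^n$, with $E$ complex and without complex multiplication. The next statement is proved in \cite{HS} for $n=3$; see also \cite{Ch}.

\begin{Lem}\label{start}
We have $Z_0\in\cV$.
\end{Lem}

\begin{proof}
Let $a\in O(n,\mathbb Q)$, and choose $m$ such that $f=ma$ is integral. By Theorem \ref{known}(2) and Proposition \ref{action}(b), the form $e^U\mapsto\det(U-im^2)$ lies in $\cV_{v_n}$. Composing with $f^*$ gives a multiple of $Z_0$, so $Z_0\in\cV_{v_n\circ f^*}$. The semistable objects do not depend on the lattice. Hence, on $Z_0$-semistable objects, each linear form given by a principal minor of $a^TUa$ is bounded by a multiple of $|Z_0|$.

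These minors span the dual of $\Lambda$. Indeed, $O(n,\mathbb Q)$ is dense in $O(n)$, so their span contains the determinant of the restriction of $U$ to any $k$-dimensional subspace. Such determinants span a non-zero submodule of the $GL_n$-module of $k\times k$ minors, which is irreducible.
\end{proof}

\subsection{Positivity.}

Let $N\in\mathfrak g$ be multiplication by $D_1$. Let $\mathfrak c\subset\mathfrak g$ be the convex cone generated by the conjugates of $N$. In terms of quadratic Hamiltonians, $N$ is $x_1^2/2$ and $\mathfrak c$ is the cone of positive semidefinite forms. The generator $I$ of the rotations is $(|x|^2+|y|^2)/2$, which lies in the interior of $\mathfrak c$.

The following is a version of the Bayer property of \cite{Li}, proved with the method of \cite{FLZ,LMPSZ}.

\begin{Prop}\label{positive}
For $Z\in\cV$, $x\in K_Z$ and $\xi\in\mathfrak c$, we have $\im Z(\xi x)\geq0$.
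\end{Prop}

\begin{proof}
By Proposition \ref{action} it suffices to treat $\xi=N$. Since $Nv(F)=v(F\otimes\cO_{D_1})$, it is enough to show that $F\otimes\cO_{D_1}\in\cP[\phi,\phi+1]$ for $F\in\cP(\phi)$.

Let $F'\in\cP(>\psi)$ and $F''\in\cP(\le\psi)$. Put $M=R\mathrm{pr}_{1*}R\mathcal Hom(F',F'')\in D^b(E)$. It is the direct sum of its shifted cohomology sheaves $M^j[-j]$. Invariance under $\Pic^0$ gives $H^j(E,M\otimes P)=0$ for all $j\le0$ and all $P\in\Pic^0(E)$. For $j<0$, the Fourier-Mukai transform of $M^j$ therefore vanishes, so $M^j=0$. Also $H^0(M^0)=0$, so $M^0$ is torsion free. Consequently
\begin{align*}
\Hom(F'\otimes\cO_{D_1},F'')&=\Hom(\cO_0,M)=0,\\
\Hom(F',F''\otimes\cO_{D_1}[-1])&=H^{-1}(M\otimes^L\cO_0)=0.
\end{align*}
Take $F'=F$ and any $\psi<\phi$ in the first equality, and $F''=F$ and $\psi=\phi$ in the second.
\end{proof}

\begin{Cor}\label{inclusion}
We have $\cV\subset\cU^+$.
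\end{Cor}

\begin{proof}
Let $Z\in\cV$. The class of a point is semistable, and $G$ acts transitively on Lagrangian subspaces. By Proposition \ref{action}, $Z(L)\neq0$ and $L/Z(L)\in K_Z$ for every Lagrangian $L$. By Proposition \ref{positive} with $\xi=I$, the argument of $Z(\rho_tL)$ is non-decreasing. This excludes the conjugate component of $\cU$, on which the winding number is $-n$.
\end{proof}

\section{Reduction modulo a prime}

\subsection{From the special fibre to the generic fibre.}

A deformation theorem of the following type is announced in \cite{LMPSZ} and discussed in \cite[Thm.~5.14]{BoMS}. We prove the version that we need by Langton's method \cite{La}; compare also \cite{BLM}.

\begin{Prop}\label{generic}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field and with fraction field $K$ of characteristic $0$. Let $\mathcal X$ be smooth and projective over $R$, with special fibre $X_0$ and geometric generic fibre $X$. Let $s\colon K_0(X)\to K_0(X_0)$ be the specialization map. If $(Z,\cP)$ is a stability condition on $X_0$ with respect to $v$, then $Z\circ s$ is the central charge of a stability condition on $X$ with respect to $v\circ s$.
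\end{Prop}

\begin{proof}
A \emph{model} of $F\in D^b(X)$ is an object $\cF\in D^b(\mathcal X_{R'})$ with geometric generic fibre $F$, where $R'$ is the valuation ring of a finite extension of $K$. Models exist. The derived restriction $\cF_0$ of a model to $X_0$ has class $s[F]$, and it is non-zero if $F$ is.

Let $\cP'(\phi)$ consist of the objects having a model with $\cF_0\in\cP(\phi)$. Compatibility with $Z\circ s$ and the support property are clear. The vanishing of morphisms from higher to lower phases follows from semicontinuity.

It remains to construct HN filtrations. We show that $F$ has one, with phases at most $\phi^+(\cF_0)$. We argue by induction on the mass $m(\cF_0)$, which takes values in a discrete set. We may assume $R'=R$ and $F\neq0$.

\emph{Elementary modification.} Let $T\to\cF_0\to Q$ be the triangle in which $T\in\cP(\phi)$ is the first HN factor. Let $\iota\colon X_0\to\mathcal X$ be the inclusion, and let $\cF'$ be the fibre of $\cF\to\iota_*Q$. It is another model of $F$. The triangle $Q[1]\to\iota^*\iota_*Q\to Q$ and the octahedral axiom give a triangle
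$$Q\to\cF_0'\to T,$$
and the map $\cF'_0\to\cF_0$ factors as $\cF_0'\to T\to\cF_0$. By (S3), $m(\cF'_0)\le m(\cF_0)$. Also $\phi^+(\cF_0')\le\phi$. In case of equality, the first HN factor $T'$ of $\cF'_0$ maps injectively to $T$ in $\cP(\phi)$, because $\Hom(\cP(\phi),Q)=0$.

Iterate, to get a tower $\dots\to\cF^{(1)}\to\cF^{(0)}=\cF$. The masses are bounded, so only finitely many classes of HN factors occur. The pair $(\phi,|Z(T)|)$ is lexicographically non-increasing, hence eventually constant. After discarding finitely many terms, all the maps $T^{(k+1)}\to\cF^{(k+1)}_0\to T^{(k)}$ are isomorphisms. The tower $(\cF_0^{(k)})$ is then pro-isomorphic to the constant tower $T=T^{(0)}$.

\emph{Passage to the limit.} Let $\mathcal T$ be the homotopy limit of the $\cF^{(k)}$ in the quasi-coherent derived category of $\mathcal X$. Embed $\mathcal X$ in a projective space over $R$. For every $j$, the complex $R\Gamma(\mathcal T(j))$ is the homotopy limit of the perfect complexes $R\Gamma(\cF^{(k)}(j))$. It is therefore derived complete. Reduction modulo the uniformizer commutes with homotopy limits, so its reduction is $R\Gamma(T(j))$. This has two consequences.
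\begin{itemize}
\item The map $\mathcal T_0\to\cF_0^{(1)}\to T$ is an isomorphism, since the $\cO(j)$ generate.
\item Each $R\Gamma(\mathcal T(j))$ is perfect over $R$, by the derived Nakayama lemma. Beilinson's resolution of the diagonal then gives $\mathcal T\in D^b(\mathcal X)$.
\end{itemize}

The generic fibre of $\mathcal T$ lies in $\cP'(\phi)$. The cone of $\mathcal T\to\cF$ has special fibre $Q$, which has smaller mass than $\cF_0$ and phases less than $\phi$. The induction hypothesis completes the filtration.
\end{proof}

\subsection{Realization of the normal forms.}

Let $n=4$. Fix the unit vector $J=\diag(\epsilon,\epsilon)$ of $W$, where $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\begin{Prop}\label{segment}
We have $Z_0-t\eta_J\in\cV$ for $0\le t<1$.
\end{Prop}

\begin{proof}
\emph{Choice of a reduction.} Choose an odd prime $p$ and a field isomorphism of $\C$ with an algebraic closure of the fraction field of the Witt ring $W(\overline{\mathbb F}_p)$, under which $j(E)$ becomes integral. If $j(E)$ is algebraic, any large $p$ works. Otherwise send $j(E)$ to a transcendental element of $\Z_p$. After a finite extension, $E$ has good reduction $E_0$ over $\overline{\mathbb F}_p$.

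By Deuring's theorem, $\mathrm{End}(E_0)$ is either an imaginary quadratic order of discriminant prime to $p$, or a maximal order of the definite quaternion algebra ramified at $p$. In both cases it contains an element $\theta$ with $\theta^2=-d$, where $d>0$ is prime to $p$. (In the second case take $\theta=2a-\tr a$, with $a$ lifting a generator of the residue field $\mathbb F_{p^2}$.) We identify $\theta$ with $i\sqrt d$. Hermitian matrices $M$ over $\Z[\theta]$ are divisor classes on $E_0^4$, with $\int e^M=\det M$. An endomorphism $f$ over $\Z[\theta]$ pulls $M$ back to $\bar f^TMf$.

\emph{Stability conditions on the special fibre.} Let $f$ be the isogeny of $E_0^4$ with two diagonal blocks $\left(\begin{smallmatrix}\theta&\theta\\1&-1\end{smallmatrix}\right)$. Its degree $(4d)^2$ is prime to $p$. For $\tau\geq0$ put
$$\Delta_\tau=2d\,\diag(e^\tau,e^{-\tau},e^\tau,e^{-\tau}).$$
By Theorem \ref{known}(2) and Proposition \ref{action}(b), the form $\int e^{-i\Delta_\tau}\ch$ is a central charge on $E_0^4$ with respect to $v_4$. Apply Theorem \ref{known}(3), and then Proposition \ref{generic}. We obtain central charges $Y_\tau\in\cV_{v'}$ on $E^4$, where $v'=v_4\circ f^*\circ s$ does not depend on $\tau$.

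The map $v'$ is numerical. Indeed, Chern characters in $\ell$-adic cohomology commute with specialization, and numerical and homological equivalence agree on $E^4$. For real symmetric $U$,
$$Y_\tau(e^U)=\det(\bar f^TUf-i\Delta_\tau).$$

\emph{Computation of $Y_\tau$.} Put $h=\diag(1,\sqrt d,1,\sqrt d)$ and $U=hU'h$. The substitution $U\mapsto U'$ is induced by an element $g\in G$. We have $hf=\sqrt{2d}\,u$, where $u$ is unitary and $u\diag(1,-1,1,-1)\bar u^T=iJ$. Hence
$$Y_\tau(e^U)=(2d)^4\det(U'-i\omega),\qquad\omega=\exp(i\tau J).$$
Let $A=(U'+i)(U'-i)^{-1}$, so that $(U'-i)^{-1}=(A-1)/2i$. Then
\begin{align*}
\frac{\det(U'-i\omega)}{\det(U'-i)}&=\det\Big(\frac{1+\omega}2+\frac{1-\omega}2A\Big)\\
&=\det\frac{1+\omega}2\cdot\det(1-irJA),\qquad r=\tanh\frac\tau2.
\end{align*}
By \eqref{graph} and \eqref{char}, $Y_\tau\circ g^{-1}$ is a positive multiple of
$$Z_0-2r^2\eta_J+r^4\bar Z_0=(1+r^4)(\alpha_0-t\eta_J)+i(1-r^4)\beta_0,\qquad t=\frac{2r^2}{1+r^4}.$$
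As $\tau$ runs over $[0,\infty)$, $t$ runs over $[0,1)$. Acting by $GL_2^+(\R)$, we get $(Z_0-t\eta_J)\circ g\in\cV_{v'}$ for $0\le t<1$.

\emph{Return to the full lattice.} The starting point $Z=Z_0\circ g$ lies in $\cV$, by Lemma \ref{start} and Proposition \ref{action}. Lemma \ref{real}(2) gives $\eta_J\circ g\le1$ on $S_Z$. Then Lemma \ref{real}(1) gives $(Z_0-t\eta_J)\circ g\in\cV$ for $0\le t<1$. Conclude by Proposition \ref{action}.
\end{proof}

\begin{Rem}
The absence of complex multiplication is used here. It makes $A$ symmetric, so that $\det(1-irJA)$ has no odd terms. This is why the imaginary part of $Y_\tau$ stays fixed up to a factor.
\end{Rem}

\begin{Cor}\label{slice}
Let $\eta=\sum\mu_j\eta_{J_j}$, with unit vectors $J_j\in W$ and $\sum|\mu_j|<1$. Then $Z_0+i\eta\in\cV$.
\end{Cor}

\begin{proof}
The group $SU(4)$ fixes $Z_0$ and acts transitively on the unit vectors of $W$. Moreover $(Z_0-t\eta_J)\circ\rho_{\pi/4}=-(Z_0+t\eta_J)$. So $Z_0+t\eta_{J'}\in\cV$ for all unit $J'\in W$ and all $|t|<1$.

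By Lemma \ref{real}(2), $|\eta_{J'}|\le1$ on $S_{Z_0}$. Hence $\alpha_0+\eta>0$ on $S_{Z_0}$, and Lemma \ref{real}(1) gives $Z_0+\eta\in\cV$. Finally, $Z_0+i\eta=i(Z_0+\eta)\circ\rho_{-\pi/8}$.
\end{proof}

\section{The stability manifold of $E^4$}

\subsection{From imaginary parts to central charges.}

In this subsection $n$ is arbitrary. The next statement is modelled on Obreschkoff's theorem, by which two real polynomials interlace as soon as all their real combinations have only real roots.

\begin{Prop}\label{pencil}
Suppose that for every $\beta\in\mathcal R$ there is $\xi$ in the interior of $\mathfrak c$ such that $\beta\circ\xi+i\beta\in\cV$. Then $\cV=\cU^+$.
\end{Prop}

\begin{proof}
\emph{Step 1: $\beta\circ I+i\beta\in\cV$ for all $\beta\in\mathcal R$.} Let $Z=\beta\circ\xi+i\beta$ be as in the hypothesis. Choose $\varepsilon>0$ with $I-\varepsilon\xi\in\mathfrak c$. By Proposition \ref{positive}, $\beta\circ I\geq\varepsilon\,\beta\circ\xi=\varepsilon$ on $S_Z$. Apply Lemma \ref{real}(1).

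\emph{Step 2: strict positivity.} Let $\mathcal N\subset\cU^+$ be compact, and invariant under the rotations $\rho_t$ and under scalars of modulus $1$. We claim that there is $c>0$ such that
\begin{equation}\label{strict}
\im Z(Ix)\geq c\|x\|\qquad\text{for all }Z\in\mathcal N\cap\cV,\ x\in K_Z.
\end{equation}

It suffices to treat $x=v(F)/Z(F)$ with $F$ semistable. After multiplying $Z=\alpha+i\beta$ by a scalar of modulus $1$, we may assume that $F$ has phase $0$. Proposition \ref{positive} gives $\beta\circ I\geq0$ on $S_Z$. By Lemma \ref{real}(1), the segment from $Z$ to $Z^\beta=\beta\circ I+i\beta$ lies in $\cV$, except perhaps for its endpoint $Z^\beta$. The endpoint lies in $\cV$ by Step 1. By Lemma \ref{real}(2), $F$ is semistable of phase $0$ for $Z^\beta$. Thus
$$\beta(Iv(F))\geq\|v(F)\|/C(Z^\beta).$$
As $Z$ runs over all of $\mathcal N$, the form $Z^\beta$ stays in a compact subset of $\cV$, by Step 1. There $C$ is bounded, by Lemma \ref{ball}. This proves \eqref{strict}.

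\emph{Step 3: $C$ is bounded on $\mathcal N\cap\cV$.} Choose $M$ such that $|Z(Ix)|$ and $|Z(I^2x)|$ are at most $M\|x\|$ for all $Z\in\mathcal N$ and all $x$. By \eqref{strict}, the numbers $Z(Ix)$, for $Z\in\mathcal N\cap\cV$ and $x\in K_Z$, lie in a sector $2\delta\le\arg\zeta\le\pi-2\delta$, where $\delta>0$ depends only on $\mathcal N$. Put
$$\Phi(\zeta)=\frac{|\zeta|^2}{\im(e^{-i\delta}\zeta)},\qquad\text{so that}\qquad\frac1{\Phi(\zeta)}=-\im\frac{e^{i\delta}}\zeta.$$
This function is convex on the half-plane $\im(e^{-i\delta}\zeta)>0$. On the sector it satisfies $|\zeta|\le\Phi(\zeta)\le|\zeta|/\sin\delta$.

Fix $Z\in\mathcal N\cap\cV$ and put $Z^t=Z\circ\rho_t$, for $t\in\R/2\pi\Z$. This circle lies in $\mathcal N\cap\cV$. For $0<\varepsilon\le\frac12\sin\delta$, consider
$$\Psi(t,w)=\log\Phi\big(\zeta(t,w)\big)-\varepsilon\log|Z^t(w)|,\qquad\zeta(t,w)=\frac{Z^t(Iw)}{Z^t(w)},$$
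on the set of pairs $(t,w)$ such that $w$ is the class of a $Z^t$-semistable object. Since $C$ is bounded on the circle, $\Psi\to-\infty$ uniformly as $\|w\|\to\infty$. By (S2), $\Psi$ attains its maximum, say at $(t,w)$ with $w=v(F)$.

The object $F$ is stable. Otherwise $\zeta(t,w)$ would be a convex combination of the values of $\zeta$ on its Jordan-H\"older factors. One factor would have at least the same value of $\Phi$ and a strictly smaller $|Z^t|$, hence a larger $\Psi$. By (S2), $F$ remains stable for nearby $t$, and therefore $\partial_t\Psi(t,w)=0$.

Put $\kappa=Z^t(I^2w)/Z^t(w)$. By \eqref{strict}, $|\kappa|\le M|\zeta|/c$. We have
$$\partial_t\log|Z^t(w)|=\re\zeta,\qquad\partial_t(1/\zeta)=1-\kappa/\zeta^2.$$
So the equation $\partial_t\Psi=0$ reads
$$\Phi(\zeta)\Big(\sin\delta-\im\frac{e^{i\delta}\kappa}{\zeta^2}\Big)=\varepsilon\re\zeta.$$
The right side is at most $\frac12\Phi(\zeta)\sin\delta$. Hence $\frac12\sin\delta\le M/(c|\zeta|)$, and at the maximum
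$$\Phi(\zeta)\le M':=\frac{2M}{c\sin^2\delta}.$$

Let $m_0>0$ be a lower bound for $|Z^t(w)|$ on all the pairs considered. It does not depend on $\varepsilon$. For every $Z$-semistable class $w'$ we obtain
$$\log\Phi(\zeta(0,w'))-\varepsilon\log|Z(w')|\le\log M'-\varepsilon\log m_0.$$
Letting $\varepsilon\to0$ gives $|\zeta(0,w')|\le M'$. By \eqref{strict}, $C(Z)\le M'/c$. This bound depends only on $\mathcal N$.

\emph{Conclusion.} Every point of $\cU^+$ has a neighbourhood $\mathcal N$ as in Step 2. By Step 3 and Lemma \ref{ball}, $\cV$ is closed in $\cU^+$. It is also open, non-empty by Lemma \ref{start}, and contained in $\cU^+$ by Corollary \ref{inclusion}. Since $\cU^+$ is connected, $\cV=\cU^+$.
\end{proof}

\subsection{The main theorem.}

Table \ref{table1} collects what we know about the normal forms. The first row comes from Proposition \ref{attractor} and Lemma \ref{start}. The second comes from Theorem \ref{normal} and Corollary \ref{slice}. The last column uses $\beta_0\circ I=n\alpha_0$, and $\eta\circ I=0$ for $\eta$ of type $(2,2)$.

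\begin{table}[!ht]
\begin{tabular}{|c|c|c|}
\hline
$n$&Normal form of $\beta\in\mathcal R$&$\frac1n\beta\circ I+i\beta$, which lies in $\cV$\\
\hline
$3$&$\beta_0$&$Z_0$\\
\hline
$4$&$\beta_0+\eta$, \ $\eta=\sum\mu_j\eta_{J_j}$, \ $\sum|\mu_j|<1$&$Z_0+i\eta$\\
\hline
\end{tabular}
\caption{Normal forms and the central charges which realize them}\label{table1}
\end{table}

\begin{Theo}\label{main}
Let $E$ be a complex elliptic curve without complex multiplication.
\begin{enumerate}
\item The central charge map $\Stab(E^4)\to\Hom(\Lambda,\C)$ has image $\cU^+$, and $\Stab(E^4)$ is the universal cover of $\cU^+$.
\item If $F$ is semistable of phase $\phi$ for $(Z,\cP)\in\Stab(E^4)$, then $v(F)$ is a sum of Lagrangian $4$-vectors $L$ with $Z(L)\in\R_{>0}e^{i\pi\phi}$.
\end{enumerate}
\end{Theo}

\begin{proof}
(1) Let $\beta\in\mathcal R$, and choose $g\in G$ such that $\beta\circ g$ is a positive multiple of a normal form. By Table \ref{table1} and Proposition \ref{action}, $\beta\circ\xi+i\beta\in\cV$ for $\xi=\frac14gIg^{-1}$. This $\xi$ lies in the interior of $\mathfrak c$, so Proposition \ref{pencil} gives $\cV=\cU^+$.

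By Theorem \ref{known}(1), $\Stab(E^4)$ is the covering of $\cU^+$ on which the argument of $Z(\cO_x)$ is single-valued. By Lemma \ref{disc}, the map $Z\mapsto Z(\cO_x)$ is a homotopy equivalence $\cU^+\to\C^*$. So this covering is universal.

(2) We may assume $\phi=0$. Write $Z=\alpha+i\beta$. The set of Lagrangian $L$ with $Z(L)=1$ is compact and lies in an affine hyperplane missing the origin. It therefore generates a closed convex cone. Suppose that $v(F)$ lies outside this cone. Then some real form $\alpha'$ is positive on all these $L$ and negative on $v(F)$. The segment from $Z$ to $\alpha'+i\beta$ lies in $\cU$, hence in $\cU^+=\cV$. By Lemma \ref{real}(2), $F$ has phase $0$ at its endpoint, so $\alpha'(F)>0$. This is a contradiction.
\end{proof}

The first row of Table \ref{table1} gives the same statement for $E^3$, and so recovers the theorem of \cite{HS}. For $n\geq5$, Proposition \ref{pencil} reduces the conjecture to realizing the normal forms of Proposition \ref{attractor}, which we have not done.

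\end{document}
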